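\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness of the NESS for BGK models at all couplings]
{Uniqueness of the Non-Equilibrium Steady State for a BGK model at all
couplings and in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

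\begin{abstract}
We consider a gas on the $d$-dimensional torus whose particles collide through
a nonlinear BGK term of weight $\alpha$ and interact with homogeneous thermal
reservoirs with weight $1-\alpha$. Carlen, Esposito, Lebowitz, Marra and Mouhot
conjectured that the non-equilibrium steady state (NESS) is always unique,
spatially uniform and stable. They proved uniqueness for $d=1$ and small
$\alpha$, among states with density in $L^p$, $p>1$. We prove the conjecture:
for all $d\ge1$, all $\alpha\in[0,1)$ and any finite family of reservoirs, the
uniform NESS is the only steady state of unit mass and finite energy, and it is
exponentially stable. We also treat the BGK term that conserves momentum. For
this variant, with two reservoirs of equal strength, we obtain the same
conclusions for all $\alpha\in[0,1)$ and all temperatures when $d\le4$.
\end{abstract}

\maketitle
\tableofcontents

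\section{Introduction}

The steady states of an isolated gas are identified by the $H$-theorem. A gas
coupled to reservoirs at different temperatures produces entropy even when it
is stationary, and uniqueness of its non-equilibrium steady state (NESS) is
usually known only when the temperature difference or the nonlinearity is
small. In this paper we prove uniqueness and stability for a nonlinear,
spatially inhomogeneous kinetic model with neither restriction.

\subsection{The model}
Let $\T^d=(\R/L\Z)^d$, with $L>0$ arbitrary and with the measure $\mathrm dx$
normalized to have mass one. We study
\begin{equation}\label{bgk}
  \partial_tf+v\cdot\nabla_xf=\alpha\M_f+\beta\rho_fG-f,
  \qquad (x,v)\in\T^d\times\R^d,
\end{equation}
where $\alpha\in[0,1]$ and $\beta:=1-\alpha$. The reservoirs are described by a
finite mixture of Maxwellians,
\[
  G=\sum_ip_iM_{T_i},\qquad M_T(v):=\frac{e^{-|v|^2/2T}}{(2\pi T)^{d/2}},
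  \qquad p_i,T_i>0,\quad\sum_ip_i=1 .
\]
The density, momentum and energy of $f$ are
\begin{equation}\label{moments}
  \rho_f:=\int f\dd v,\qquad j_f:=\int vf\dd v,\qquad
  E_f:=\frac1d\int|v|^2f\dd v .
\end{equation}
The collision term is $\M_f:=\rho_fM_{T_f}(v-u_f)$, with $\M_f:=0$ where
$\rho_f=0$. In the model of \cite{CELMM}, collisions conserve mass and energy,
and
\begin{equation}\label{C}
  u_f:=0,\qquad T_f:=E_f/\rho_f .
\end{equation}
We call this the \emph{centered model}. For $d\ge2$ it is also natural to use
the original operator of \cite{BGK}, for which
\begin{equation}\label{B}
  u_f:=j_f/\rho_f,\qquad T_f:=E_f/\rho_f-|u_f|^2/d .
\end{equation}
We call this the \emph{momentum conserving model}.

A \emph{steady state} is a probability density $f$ on $\T^d\times\R^d$ with
$\iint|v|^2f<\infty$ that solves the stationary equation in the sense of
distributions. Both models have the spatially uniform steady state
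\[
  f_\infty:=\alpha M_{T_\infty}+\beta G,\qquad T_\infty:=\sum_ip_iT_i .
\]

\subsection{Previous results}
Carlen, Lebowitz and Mouhot \cite{CLM} proved uniqueness and exponential
relaxation for spatially homogeneous gases coupled to reservoirs. Carlen,
Esposito, Lebowitz, Marra and Mouhot \cite{CELMM18} allowed spatial dependence,
with the local temperature in $\M_f$ replaced by the global one.

The closest work is the later paper \cite{CELMM} of the same five authors, on
the centered model with $d=1$ and $G=\frac12(M_{T_1}+M_{T_2})$. Its main theorem
gives $\alpha_0(T_1,T_2)>0$ such that, for $\alpha<\alpha_0$, the only steady
state with $\rho_f\in L^p$ for some $p>1$ is $f_\infty$. The proof is a
contraction argument around the linear case $\alpha=0$. That paper also proves
local stability for $d=1$ with no smallness of $\alpha$, by hypocoercivity.

Later work has mostly concerned reservoirs that vary in space, for which the
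NESS is not explicit. Evans and Menegaki constructed a NESS between thermal
walls \cite{EM21}, and proved local uniqueness and linear stability on the
circle for small $\alpha$ \cite{EM25}. Evans and Medina \cite{EMed} studied a
weakly nonlinear Fokker--Planck equation. Evans and Pilakoutas \cite{EP} proved
uniqueness and relaxation for a thermostatted Boltzmann equation on $\T^3$, in a
bounded class and again for small $\alpha$. For the Boltzmann equation with
nearly isothermal walls, see \cite{EGKM}. To our knowledge, the uniqueness
theorem of \cite{CELMM} for \eqref{bgk} has not been improved since.

\subsection{Question studied}
The following problem is posed in \cite[Section~1.3]{CELMM}.
\medskip

\noindent\textbf{Conjecture} (Carlen, Esposito, Lebowitz, Marra,
Mouhot)\textbf{.} \emph{Let $G=\frac12(M_{T_1}+M_{T_2})$. Whatever the values of
$\alpha$, $T_1$ and $T_2$, equation \eqref{bgk} has a single steady state, which
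is independent of $x$ and stable under perturbations.}
\medskip

It is stated there for the centered model with $d=1$, and is expected there to
extend to all $d$. When $\alpha=1$ the reservoirs are absent, and uniqueness has
to be understood with the conserved quantities prescribed.

\subsection{Main results}
Our main theorem is the uniqueness part of the conjecture.

\begin{theorem}\label{main}
Consider the centered model, with any $d\ge1$ and any finite mixture $G$. For
every $\alpha\in[0,1)$, the only steady state of \eqref{bgk} is $f_\infty$. For
$\alpha=1$ the steady states are the Maxwellians $M_T$, $T>0$.
\end{theorem}

Nothing is assumed beyond finite mass and energy. In particular, we do not
assume an $L^p$ bound or finite entropy. The same is true of the next result.

\begin{theorem}\label{mom}
Consider the momentum conserving model with $G=\frac12(M_{T_1}+M_{T_2})$, and
suppose that
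\begin{equation}\label{cond}
  d\,|T_2-T_1|\le4\,(T_1+T_2),
\end{equation}
which holds for all $T_1,T_2$ if $d\le4$. For every $\alpha\in[0,1)$, the only
steady state of \eqref{bgk} is $f_\infty$. For $\alpha=1$ the steady states are
the Maxwellians $M_T(v-u)$ with constant $T>0$ and $u\in\R^d$.
\end{theorem}

To state the stability result, write
$\hat h(k,v):=\int e^{-ik\cdot x}h(x,v)\dd x$ for $k\in\frac{2\pi}L\Z^d$, and let
$X$ be the Banach space with norm
\[
  \|h\|_X:=\sum_k\int_{\R^d}(1+|v|^2)\,|\hat h(k,v)|\dd v .
\]
For $s>d/2$ the space $H^s_xL^2_v(f_\infty^{-1})$ embeds in $X$. For $d=s=1$
this is the space used in \cite{CELMM}.

\begin{theorem}\label{stab}
In the setting of Theorem~\ref{main} or of Theorem~\ref{mom}, let
$\alpha\in[0,1)$. There are $\eps,\lambda,C>0$ such that every probability
density $f_{\rm in}$ with $\|f_{\rm in}-f_\infty\|_X\le\eps$ is the initial datum
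of a nonnegative mild solution $f\in C([0,\infty);X)$ of \eqref{bgk}, unique
among those staying near $f_\infty$, and
\[
  \|f(t)-f_\infty\|_X\le Ce^{-\lambda t}\|f_{\rm in}-f_\infty\|_X .
\]
The same holds for $\alpha=1$ if $f_{\rm in}$ has the total energy of $f_\infty$
and, in case \eqref{B}, zero total momentum.
\end{theorem}

\begin{remark}
Theorems~\ref{main} and~\ref{stab} prove the conjecture for the model of
\cite{CELMM} in every dimension. For the momentum conserving variant we do not
know whether \eqref{cond} can be removed when $d\ge5$. We also do not prove
convergence to $f_\infty$ from large initial data.
\end{remark}

The proof of Theorem~\ref{main} compares relative entropies of macroscopic
fields. Let $\rho$ and $E$ be the density and energy of a steady state, and let
$H(\cdot\,|\,\cdot)$ be the relative entropy on $\T^d$. Convexity of the
thermodynamic entropy gives $H(\rho|E)<H(\rho|1)$ unless $\rho$ is constant. We
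then build a second distribution, which has the same density, a
\emph{one-dimensional} velocity variable and constant pressure. For this
distribution the same convexity argument gives the opposite inequality
$H(\rho|1)\le H(\rho|E)$. The construction extends two observations made for
$d=1$ in \cite{CELMM}: the pressure of a NESS is constant, and its even part
solves an elliptic equation.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} decomposes a NESS and constructs the second
distribution. Section~\ref{sec:bounds} contains the entropy bounds, and shows
that the entropy is automatically finite. We prove Theorem~\ref{main} in
Section~\ref{sec:main}, Theorem~\ref{mom} in Section~\ref{sec:mom}, and
Theorem~\ref{stab} in Section~\ref{sec:stab}.

\section{Preliminaries: decomposition of a NESS and constant pressure}
\label{sec:prelim}

Dividing $x$ and $v$ by $\sqrt{T_\infty}$ changes $L$, which is arbitrary, and
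preserves \eqref{cond}. We therefore assume from now on that $T_\infty=1$, and
we write $M$ for the centered Maxwellian of unit temperature. In
Sections~\ref{sec:prelim}--\ref{sec:mom}, $f$ is a steady state and
$\rho,j,E,u,T$ stand for $\rho_f,j_f,E_f,u_f,T_f$. Statements apply to both
models unless one is specified.

\subsection{Splitting according to the last interaction}
By an \emph{averaging operator} we mean convolution in $x$ with a probability
measure. An example is
\[
  R_v\phi(x):=(1+v\cdot\nabla_x)^{-1}\phi(x)=\int_0^\infty e^{-t}\phi(x-tv)\dd t .
\]
Taking Fourier coefficients in the stationary equation shows that
\begin{equation}\label{split}
  f=\alpha f_c+\beta f_r,\qquad f_c(\cdot,v):=R_v\M_f(\cdot,v),\qquad
  f_r(\cdot,v):=G(v)R_v\rho .
\end{equation}
The probability densities $f_c$ and $f_r$ describe the particles whose last
interaction was a collision, or was with a reservoir. We denote their moments
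by $(\rho_c,j_c,E_c)$ and $(\rho_r,j_r,E_r)$. Integrating \eqref{split} against
$|v|^2/d$ gives $\int E=\alpha\int E+\beta$. Hence, for $\alpha<1$, the functions
$E$, $E_c$ and $E_r$ are probability densities on $\T^d$.

\subsection{Velocity averages and the heat semigroup}
Let $S_s:=e^{s\Delta/2}$. For $\theta>0$ and $w\in\R$, define the averaging
operators
\begin{gather*}
  A_\theta:=\int_0^\infty e^{-t}S_{\theta t^2}\dd t,\qquad
  B_\theta:=\int_0^\infty te^{-t}S_{\theta t^2}\dd t,\\
  N_w:=(1-w^2\Delta)^{-1}=\int_0^\infty e^{-t}S_{2w^2t}\dd t .
\end{gather*}
Let $\mu_\theta(w):=(2\pi\theta)^{-1/2}e^{-w^2/2\theta}$ be the one-dimensional
Maxwellian.

\begin{lemma}\label{kernels}
For every $\theta>0$,
\begin{gather}
  \int_{\R^d}M_\theta(v)R_v\dd v=A_\theta=\int_\R\mu_\theta(w)N_w\dd w,\label{k1}\\
  \int_\R w^2\mu_\theta(w)N_w\dd w=\theta B_\theta,\qquad
  \int_{\R^d}|v|^2M_\theta(v)R_v\dd v
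  =\theta\big((d-1)A_\theta+B_\theta\big).\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
We compare Fourier multipliers. The case $k=0$ is clear. For $k\ne0$, let $a$
and $b$ be the multipliers of $A_\theta$ and $B_\theta$. The first equality
follows from $\int e^{-itk\cdot v}M_\theta\dd v=e^{-\theta t^2|k|^2/2}$. Let $w$
be the component of $v$ along $k$. The multiplier of $R_v$ is $(1+i|k|w)^{-1}$,
and its even part is $(1+|k|^2w^2)^{-1}$. This gives the second equality. An
integration by parts in $t$ gives $1-a=\theta|k|^2b$, so that
\[
  \int_\R\frac{w^2\mu_\theta(w)}{1+|k|^2w^2}\dd w=\frac{1-a}{|k|^2}=\theta b .
\]
This is the third equality. In the fourth, the component $w$ contributes
$\theta b$ and each of the other $d-1$ components contributes $\theta a$.
\end{proof}

With $P_r:=\sum_ip_iT_iB_{T_i}\rho$, which is a probability density, we obtain
\begin{equation}\label{res}
  \rho_r=\sum_ip_iA_{T_i}\rho,\qquad
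  E_r=\Big(1-\frac1d\Big)\sum_ip_iT_iA_{T_i}\rho+\frac1dP_r .
\end{equation}
The heat kernel on $\T^d$ is continuous and positive. Hence there are
$\kappa\in(0,1)$ and an averaging operator $A'$ such that
\begin{equation}\label{doeblin}
  \rho_r=\kappa+(1-\kappa)A'\rho .
\end{equation}
In particular $\rho\ge\beta\kappa$. If $\alpha=0$, then $\rho=\rho_r$, so
$\|\rho-1\|_{L^1}\le(1-\kappa)\|\rho-1\|_{L^1}$. Thus $\rho=1$ and $f=G$, which
settles the linear case of Theorems~\ref{main} and~\ref{mom}.

\subsection{Constant pressure in every dimension}
For $d\ge2$, the conservation laws do not force $E$ to be constant. The
following lemma is a substitute. For $(x,w)\in\T^d\times\R$, set
\begin{equation}\label{gdef}
  g:=\alpha g_c+\beta g_r,\qquad
  g_c(\cdot,w):=N_w\big[\rho\,\mu_T(w)\big],\qquad
  g_r(\cdot,w):=\sum_ip_i\mu_{T_i}(w)N_w\rho .
\end{equation}
In $g_c$, the operator $N_w$ acts on the function
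$x\mapsto\rho(x)\mu_{T(x)}(w)$.

\begin{lemma}\label{pressure}
In the centered model with $\alpha<1$,
\[
  \int_\R(1,w^2)\,g_r\dd w=(\rho_r,P_r),\qquad
  \int_\R(1,w^2)\,g\dd w=(\rho,1).
\]
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{kernels}. By Fubini's theorem and
\eqref{k1} with $\theta=T(x)$,
\[
  \hat\rho_c(k)=\iint e^{-ik\cdot x}\rho(x)\frac{M_{T(x)}(v)}{1+ik\cdot v}\dd v\dd x
  =\iint e^{-ik\cdot x}\rho(x)\frac{\mu_{T(x)}(w)}{1+|k|^2w^2}\dd w\dd x .
\]
The right side is $\int\hat g_c(k,w)\dd w$. Therefore
$\int g\dd w=\alpha\rho_c+\beta\rho_r=\rho$. On the other hand, \eqref{gdef}
gives $\int(1+|k|^2w^2)\hat g(k,w)\dd w=\hat\rho(k)$. Subtracting, we find
$\int w^2\hat g(k,w)\dd w=0$ for $k\ne0$. For $k=0$ this integral equals
$\alpha\int E+\beta=1$.
\end{proof}

\section{Entropy bounds on the moments of the NESS}\label{sec:bounds}

\subsection{Preliminaries}
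For probability densities $a,b$ on $\T^d$, let
\[
  H(a|b):=\int a\log\frac ab\dd x\in[0,\infty],\qquad H(a):=H(a|1).
\]
Recall that $H(a|b)$ vanishes only for $a=b$, that it is jointly convex and
lower semicontinuous in $L^1$, and that $H(Aa|Ab)\le H(a|b)$ for every averaging
operator $A$.

We shall use velocities in $\R^n$ for both $n=d$ and $n=1$. For a probability
density $h$ on $\T^d\times\R^n$, define $\rho_h,j_h,E_h$ by \eqref{moments} with
$n$ in place of $d$, and let
\[
  \cH(h):=\iint h\log\frac hM\dd x\dd v\in[0,\infty],
\]
with $M$ the unit Maxwellian on $\R^n$. By Jensen's inequality at each fixed
$v$, the quantity $\cH(h)$ does not increase when an averaging operator,
possibly depending on $v$, is applied to $h(\cdot,v)$. In particular,
\begin{equation}\label{Hthm}
  \cH(f_c)\le\cH(\M_f),\qquad\cH(g_c)\le\cH(\rho\mu_T).
\end{equation}
For probability densities $a,b$ and a vector field $J$ with $|J|^2<nab$, put
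\[
  \eta_n(a,b):=H(a)+\frac n2H(a|b),\qquad
  \cK_n(a,J,b):=-\frac n2\int a\log\Big(1-\frac{|J|^2}{nab}\Big)\dd x .
\]
Both functionals are nonnegative and jointly convex. For $\cK_n$, this is
because $(a,s)\mapsto a\log\frac a{a-s}$ is convex and increasing in $s$, while
$s=|J|^2/(nb)$ is convex in $(J,b)$. The classical Gibbs principle takes the
following form.

\begin{lemma}\label{gibbs}
Let $h>0$ be a probability density on $\T^d\times\R^n$ with $\int E_h=1$. Then
\[
  \cH(h)\ge\eta_n(\rho_h,E_h)+\cK_n(\rho_h,j_h,E_h),
\]
with equality if $h$ is a local Maxwellian.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the local Maxwellian with moments $\rho_h,j_h,E_h$. For a.e.\
$x$ we have $\int h\log(h/\Gamma)\dd v\ge0$, and
\[
  \int h\log\frac\Gamma M\dd v=\rho_h\log\rho_h
  -\frac n2\rho_h\log\Big(\frac{E_h}{\rho_h}-\frac{|j_h|^2}{n\rho_h^2}\Big)
  +\frac n2(E_h-\rho_h).
\]
Add these and integrate in $x$.
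\end{proof}

\subsection{Upper bounds on the reservoir part}

\begin{lemma}\label{heat}
The entropy $H(\rho_r)$ is finite, and
\begin{equation}\label{heat1}
  H(\rho_r)\le(1-\kappa)H(\rho),\qquad H(\rho_r|P_r)\le H(\rho),\qquad
  H(\rho_r|E_r)\le H(\rho).
\end{equation}
Moreover, $H(A_\theta\rho\,|\,B_{\theta'}\rho)\le H(\rho)$ whenever
$0<\theta\le\theta'$.
\end{lemma}

\begin{proof}
We have $H(S_s\rho)\le\log\|S_s\rho\|_{L^\infty}\le C+\frac d2\log_+(1/s)$. By
\eqref{res} and convexity, $H(\rho_r)<\infty$. The first bound in \eqref{heat1}
follows from \eqref{doeblin} and convexity.

Let $0<s\le s'$ and $q=(s'-s)/2$. Concavity of the logarithm gives
$\log S_{s'}\rho\ge S_q\log S_{s+q}\rho$. Since $S_q$ is symmetric,
\[
  \int S_s\rho\,\log S_{s'}\rho\dd x\ge H(S_{s+q}\rho)\ge0 .
\]
Hence $H(S_s\rho|S_{s'}\rho)\le H(S_s\rho)\le H(\rho)$. By joint convexity,
\begin{equation}\label{ordered}
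  H(\EE S_s\rho\,|\,\EE S_{s'}\rho)\le H(\rho)
  \quad\text{for random times }0<s\le s'.
\end{equation}

Let $\theta,\theta',t,t'$ have the respective laws
\[
  \sum_ip_i\delta_{T_i},\qquad\sum_ip_iT_i\delta_{T_i},\qquad
  e^{-t}\dd t,\qquad te^{-t}\dd t .
\]
The law of each primed variable has an increasing density with respect to the
law of the unprimed one, and so dominates it stochastically. We can therefore
realize them with $\theta\le\theta'$ and $t\le t'$, and with $(\theta,\theta')$
independent of $(t,t')$. By \eqref{res},
\[
  \rho_r=\EE S_{\theta t^2}\rho,\qquad P_r=\EE S_{\theta't'^2}\rho,\qquad
  E_r=\Big(1-\frac1d\Big)\EE S_{\theta't^2}\rho+\frac1dP_r .
\]
Now \eqref{ordered} and convexity give the other two bounds in \eqref{heat1}.
The last statement is \eqref{ordered} with $s=\theta t^2$, $s'=\theta't'^2$ and
deterministic $\theta\le\theta'$.
\end{proof}

\subsection{Finiteness of the entropy}
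We shall need to cancel entropies from both sides of an inequality. The next
lemma justifies this, and also settles the case $\alpha=1$ of
Theorems~\ref{main} and~\ref{mom}.

\begin{lemma}\label{finite}
If $0<\alpha<1$, then $\cH(\M_f)$, $H(\rho)$ and $H(\rho|E)$ are finite. If
$\alpha=1$, then $f=\M_f$ and $f$ is independent of $x$.
\end{lemma}

\begin{proof}
Since $f$ is a function, $T>0$ a.e.\ on $\{\rho>0\}$. On this set write
$\log\M_f=a-Q$, where
\[
  a(x):=\log\frac\rho{(2\pi T)^{d/2}},\qquad Q(x,v):=\frac{|v-u|^2}{2T},\qquad
  \iint Q\M_f=\iint Qf=\frac d2 .
\]
Let $\zeta_N(s):=\max(-N,\min(s,N))$ and $\chi_N:=\zeta_N\circ\log$, with
$\chi_N(0):=-N$. Let $\Phi_N$ be a primitive of $\chi_N$, and set
\[
  D_N(s,s'):=\Phi_N(s)-\Phi_N(s')-\chi_N(s')(s-s').
\]
Since $\Phi_N''(s)=s^{-1}\mathbf 1_{\{|\log s|<N\}}$, the quantity $D_N(s,s')$ is
nonnegative, nondecreasing in $N$, and positive for large $N$ if $s\ne s'$. By
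translation invariance of $\mathrm dx$,
\begin{equation}\label{IN}
\begin{split}
  I_N&:=\iint(\M_f-f_c)\chi_N(\M_f)\dd x\dd v\\
  &=\int_0^\infty e^{-t}\iint D_N\big(\M_f(x-tv,v),\M_f(x,v)\big)
  \dd x\dd v\dd t\ \ge0 .
\end{split}
\end{equation}
Note also that $|\zeta_N(a-Q)-\zeta_N(a)|\le Q$.

\smallskip\noindent\emph{The case $\alpha=1$.} Here $f_c=f$ and
$\int(\M_f-f)\dd v=0$. By dominated convergence,
\[
  I_N=\iint_{\{\rho>0\}}(\M_f-f)\big(\zeta_N(a-Q)-\zeta_N(a)\big)
  \longrightarrow-\iint_{\{\rho>0\}}(\M_f-f)Q=0 .
\]
By \eqref{IN}, $\M_f(x-tv,v)=\M_f(x,v)$ for a.e.\ $(t,x,v)$. Thus $f=\M_f$ and
$(k\cdot v)\hat f(k,v)=0$, so $\hat f(k,\cdot)=0$ a.e.\ for $k\ne0$.

\smallskip\noindent\emph{The case $0<\alpha<1$.} We first bound $\rho T$ from
below. Fix two cubes in $\R^d$ of side $L$, at distance $2$ from each other. For
$1\le t\le2$, the integral of $v\mapsto\rho(x-tv)$ over either cube is at least
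$(L/2)^d$, by periodicity. For each $x$, we have $|v-u(x)|\ge1$ on at least one
of the cubes, and $G$ is bounded below on both. Hence
\[
  d\,\rho T=\int|v-u|^2f\dd v
  \ge\beta\int_1^2e^{-t}\int|v-u|^2G(v)\rho(x-tv)\dd v\dd t\ge c>0 .
\]
It follows that $a_+\le(1+\frac d2)\log_+\rho+C$. Since
$\rho_r\log_+\rho\le\rho_r\log_+\rho_r+\rho$ and $H(\rho_r)<\infty$, we get
$\int\rho_ra_+<\infty$. Also $\rho a_-\le1+\pi d\,\rho T$ is integrable.

Now use $\alpha f_c\le f$ and $\alpha(\rho-\rho_c)=\beta(\rho_r-\rho)$ in
\eqref{IN}:
\[
  0\le\alpha I_N\le\alpha\int(\rho-\rho_c)\zeta_N(a)\dd x+\iint(\M_f+f)Q
  =\beta\int(\rho_r-\rho)\zeta_N(a)\dd x+d .
\]
Therefore $\int\rho\min(a_+,N)\le\int\rho a_-+\int\rho_ra_++d/\beta$ for every
$N$. So $\rho a\in L^1$, and $\cH(\M_f)=\iint\M_f(a-Q-\log M)<\infty$. Finally,
$\eta_d(\rho,E)\le\cH(\M_f)$ by Lemma~\ref{gibbs}.
\end{proof}

\section{The entropy comparison argument}\label{sec:main}

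\subsection{Setting of the argument}
In this section we consider the centered model with $0<\alpha<1$. Both $\M_f$
and $\rho\mu_T$ are centered local Maxwellians with density $\rho$ and energy
$E$. Lemmas~\ref{gibbs} and~\ref{finite}, together with \eqref{Hthm}, give
\begin{equation}\label{both}
  \eta_d(\rho_c,E_c)\le\eta_d(\rho,E)<\infty,\qquad
  \eta_1(\rho_{g_c},E_{g_c})\le\eta_1(\rho,E)<\infty .
\end{equation}

\subsection{The comparison estimate}

\begin{lemma}\label{key}
We have $H(\rho)\le H(\rho|E)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pressure},
$(\rho,1)=\alpha(\rho_{g_c},E_{g_c})+\beta(\rho_r,P_r)$. Convexity of $\eta_1$,
\eqref{both} and \eqref{heat1} yield
\[
  \frac32H(\rho)=\eta_1(\rho,1)\le\alpha\eta_1(\rho,E)+\beta\eta_1(\rho_r,P_r)
  \le\alpha\Big(H(\rho)+\frac12H(\rho|E)\Big)+\frac{3\beta}2H(\rho).
\]
As $H(\rho)$ is finite, this reduces to
$\frac\alpha2H(\rho)\le\frac\alpha2H(\rho|E)$.
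\end{proof}

\subsection{Proof of the main Theorem~\ref{main}}
The cases $\alpha=0$ and $\alpha=1$ were treated above. For $0<\alpha<1$, we have
$(\rho,E)=\alpha(\rho_c,E_c)+\beta(\rho_r,E_r)$. Convexity of $\eta_d$ and
\eqref{both} give
\[
  \eta_d(\rho,E)\le\alpha\eta_d(\rho,E)+\beta\eta_d(\rho_r,E_r),
\]
and hence $\eta_d(\rho,E)\le\eta_d(\rho_r,E_r)$. We bound the left side from
below by Lemma~\ref{key}, and the right side from above by \eqref{heat1}:
\[
  \Big(1+\frac d2\Big)H(\rho)\le\eta_d(\rho,E)
  \le\Big(1-\kappa+\frac d2\Big)H(\rho).
\]
Thus $H(\rho)=0$, and then $\eta_d(\rho,E)=0$. This means that $\rho=E=1$. So
$\M_f=M$, and \eqref{split} gives $f=f_\infty$.\qed

\section{Collisions that conserve momentum}\label{sec:mom}

\subsection{Setting of the argument}
We now consider the model \eqref{B}, with $0<\alpha<1$ and
$G=\frac12(M_{T_1}+M_{T_2})$. We may write $T_1=1-\delta$ and $T_2=1+\delta$ with
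$0\le\delta<1$. Condition \eqref{cond} then reads $d\delta\le4$. Let
\[
  \eta(a,J,b):=\eta_d(a,b)+\cK_d(a,J,b).
\]
By Lemma~\ref{gibbs} and \eqref{Hthm},
$\eta(\rho_c,j_c,E_c)\le\cH(\M_f)=\eta(\rho,j,E)$, and this is finite by
Lemma~\ref{finite}. As in the last section, \eqref{split} and convexity give
\begin{equation}\label{balance}
  \cH(\M_f)\le\eta(\rho_r,j_r,E_r).
\end{equation}
The proof of Lemma~\ref{pressure} does not apply when $u\ne0$. Instead, we
compare each side of \eqref{balance} with $\frac32H(\rho)$.

\subsection{Lower bound on the entropy}
We use the following theorem of Li \cite[Theorem~2.2]{Li}. If $a$ is a smooth
positive probability density on $\T^d$, there is $\varphi\in C^\infty(\T^d)$ with
\begin{equation}\label{MA}
  I+D^2\varphi>0,\qquad\det(I+D^2\varphi)=a .
\end{equation}
The idea of testing a positive tensor against $I+D^2\varphi$ to bound its
determinant is taken from Serre's work on divergence-free tensors \cite{Serre}.
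Our tensor is not divergence-free, but the resulting error has a sign.

\begin{lemma}\label{det}
The tensor $\Pi:=\int v\otimes v\,f_c\dd v$ satisfies
$\int(\rho\det\Pi)^{1/d}\dd x\le1$.
\end{lemma}

\begin{proof}
We first show, by the usual duality argument of optimal transport, that a
solution of \eqref{MA} satisfies
\begin{equation}\label{translate}
  \int\varphi(x+z)a(x)\dd x\ge\int\varphi(x)a(x)\dd x
  \qquad\text{for all }z\in\R^d .
\end{equation}
The map $Y(x):=x+\nabla\varphi(x)$ is the gradient of a uniformly convex function
and commutes with lattice translations. It therefore induces a diffeomorphism of
$\T^d$, which carries $a\dd x$ to $\mathrm dx$. The function
$\psi(y):=\min_{x\in\R^d}\big(\varphi(x)+\frac12|x-y|^2\big)$ is periodic, and for
$y=Y(x)$ the minimum is attained at $x$. Hence
\[
  \varphi(x+z)-\varphi(x)\ge\psi(Y(x)+z)-\psi(Y(x)).
\]
The right side has zero integral against $a\dd x$, which proves
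\eqref{translate}.

The stationary equation gives $\Div j=0$. The equation
$v\cdot\nabla_xf_c=\M_f-f_c$ gives $\Div j_c=\rho-\rho_c$ and $\Div\Pi=j-j_c$.
Thus, in the sense of distributions,
\[
  \Div\Div\Pi=\rho_c-\rho=\frac\beta\alpha(\rho-\rho_r).
\]
Let $\varphi$ solve \eqref{MA} with $a=S_\eps\rho$. Since $S_\eps\rho_r$ is an
average of translates of $a$, \eqref{translate} shows that
\[
  \int\tr\big((S_\eps\Pi)D^2\varphi\big)\dd x
  =\frac\beta\alpha\int\varphi\,(S_\eps\rho-S_\eps\rho_r)\dd x\le0 .
\]
Also $\int\tr S_\eps\Pi=d\int E_c=d$. The arithmetic-geometric mean inequality
now gives
\[
  \int\big(S_\eps\rho\,\det S_\eps\Pi\big)^{1/d}\dd x
  \le\frac1d\int\tr\big((S_\eps\Pi)(I+D^2\varphi)\big)\dd x\le1 .
\]
Let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{lower}
We have $\cH(\M_f)\ge\frac32\big(1+\kappa\beta/\alpha\big)H(\rho)$.
\end{lemma}

\begin{proof}
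Let $W:=(\rho\det\Pi)^{1/d}$. We argue as in Lemma~\ref{gibbs}, taking for
$\Gamma$ the centered Gaussian with mass $\rho_c$ and covariance $\Pi/\rho_c$.
Since $\det(\Pi/\rho_c)=(W/\rho_c)^d/\rho$ and
$\rho_c\log(W/\rho_c)\le W-\rho_c$, we get
\begin{align*}
  \int f_c\log\frac{f_c}M\dd v
  &\ge\rho_c\log\rho_c-\frac12\rho_c\log\det\frac\Pi{\rho_c}
  -\frac d2\rho_c+\frac12\tr\Pi\\
  &\ge\rho_c\log\rho_c+\frac12\rho_c\log\rho-\frac d2W+\frac12\tr\Pi .
\end{align*}
The functions $\rho_c\log\rho$ and $\rho_r\log\rho$ are integrable, because
$\rho\log\rho$ is integrable and $\alpha\rho_c+\beta\rho_r=\rho$. Recall that
$\int b\log\rho\le H(b)$ for any probability density $b$. By \eqref{Hthm} and
Lemma~\ref{det},
\[
  \cH(\M_f)\ge H(\rho_c)+\frac12\int\rho_c\log\rho\dd x
  \ge\frac32\int\rho_c\log\rho\dd x .
\]
Finally, by \eqref{heat1},
\[
  \alpha\int\rho_c\log\rho\dd x=H(\rho)-\beta\int\rho_r\log\rho\dd x
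  \ge H(\rho)-\beta H(\rho_r)\ge(\alpha+\kappa\beta)H(\rho).\qedhere
\]
\end{proof}

\subsection{Upper bound on the entropy}

\begin{lemma}\label{upper}
If $d\delta\le4$, then $\eta(\rho_r,j_r,E_r)\le\frac32H(\rho)$.
\end{lemma}

\begin{proof}
For $i=1,2$, let $(\rho_i,j_i,E_i)$ be the moments of
$h_i(\cdot,v):=M(v)R_{\sqrt{T_i}\,v}\,\rho$. By Lemma~\ref{kernels} and scaling,
\begin{gather*}
  \rho_i=A_{T_i}\rho,\qquad E_i=\Big(1-\frac1d\Big)\rho_i+\frac1dB_{T_i}\rho,\\
  (\rho_r,j_r,E_r)=\frac12\sum_{i=1,2}\big(\rho_i,\sqrt{T_i}\,j_i,T_iE_i\big).
\end{gather*}
Lemma~\ref{gibbs} gives $\eta(\rho_i,j_i,E_i)\le\cH(h_i)=H(\rho)-\Lambda_i$, where
\[
  \Lambda_i:=\int\big(H(\rho)-H(R_v\rho)\big)M_{T_i}(v)\dd v\in[0,H(\rho)] .
\]
We apply convexity to $H(\rho_r)$ and to $\cK_d(\rho_r,j_r,E_r)$, noting that
$\cK_d(a,\sqrt\theta J,\theta b)=\cK_d(a,J,b)$. For $H(\rho_r|E_r)$ we use the
convex combination
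\[
  (\rho_r,E_r)=\frac{1-\delta}2(\rho_1,E_1)+\frac12(\rho_2,E_2)
  +\frac\delta2(\rho_1,E_2).
\]
Adding the three inequalities, we obtain
\begin{equation}\label{up1}
\begin{split}
  \eta(\rho_r,j_r,E_r)
  &\le\frac12\sum_{i=1,2}\eta(\rho_i,j_i,E_i)+\frac{d\delta}4H(\rho_1|E_2)\\
  &\le H(\rho)-\frac12\Lambda_2+\frac{d\delta}4H(\rho_1|E_2).
\end{split}
\end{equation}
By convexity and the last statement of Lemma~\ref{heat},
\begin{equation}\label{up2}
  d\,H(\rho_1|E_2)\le(d-1)H(\rho_1|\rho_2)+H(\rho).
\end{equation}

We claim that $H(\rho_1|\rho_2)\le\Lambda_2$. If $a$ is a smooth positive
probability density, then $a-R_va=v\cdot\nabla R_va$. Hence
$\int(a-R_va)\log R_va=0$, that is, $H(a|R_va)+H(R_va)=H(a)$. Taking
$a=S_\eps\rho$ and letting $\eps\to0$, we get by lower semicontinuity
\[
  H(\rho|R_v\rho)\le H(\rho)-H(R_v\rho).
\]
Let $c:=\sqrt{T_1/T_2}\le1$. Comparing multipliers shows that
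$R_v=R_{cv}\big(c+(1-c)R_v\big)$. Therefore
\[
  H(R_{cv}\rho|R_v\rho)\le H\big(\rho\,|\,c\rho+(1-c)R_v\rho\big)
  \le H(\rho|R_v\rho).
\]
Since $(\rho_1,\rho_2)=\int(R_{cv}\rho,R_v\rho)M_{T_2}(v)\dd v$, the claim follows
from joint convexity.

Combining the claim with \eqref{up1}, \eqref{up2} and $0\le\Lambda_2\le H(\rho)$,
we find
\begin{align*}
  \eta(\rho_r,j_r,E_r)
  &\le\Big(1+\frac\delta4\Big)H(\rho)
  +\Big(\frac{(d-1)\delta}4-\frac12\Big)\Lambda_2\\
  &\le\max\Big\{1+\frac\delta4,\ \frac12+\frac{d\delta}4\Big\}H(\rho)
  \le\frac32H(\rho).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{mom}}
Only the case $0<\alpha<1$ remains. By \eqref{balance} and Lemmas~\ref{lower}
and~\ref{upper},
\[
  \frac32\Big(1+\frac{\kappa\beta}\alpha\Big)H(\rho)\le\cH(\M_f)
  \le\frac32H(\rho)<\infty .
\]
Hence $H(\rho)=0$ and $\cH(\M_f)=0$. So $\rho=1$ and $\M_f=M$, and \eqref{split}
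gives $f=f_\infty$.\qed

\section{Perturbative stability in every dimension}\label{sec:stab}

\subsection{Strategy}
The proof for $d=1$ in \cite{CELMM} rests on coercivity of the linearized
collision operator in $L^2(f_\infty^{-1})$. We instead reduce each Fourier mode
to a Volterra equation for finitely many moments, as is done in the theory of
Landau damping (see \cite{MV}). The main step is to show that its characteristic
determinant has no zero in the closed right half-plane.

\subsection{Linearization around the uniform NESS}
Let $h:=f-f_\infty$, and define
\[
  m=(\sigma,j,\tau):=\int\Big(1,v,\frac{|v|^2}d-1\Big)h\dd v,\qquad
  \ell_m(v):=j\cdot v+\frac\tau2(|v|^2-d).
\]
In the centered model, $j$ is omitted from both $m$ and $\ell_m$. The Maxwellian
$\M_f$ is a function of $m$, and
\[
  \M_f=M+(\sigma+\ell_m)M+\cR(m),
\]
where $\cR$ vanishes to second order at $m=0$. The equation becomes
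\begin{equation}\label{pert}
  \partial_th+v\cdot\nabla_xh+h=\sigma f_\infty+\alpha\ell_mM+\alpha\cR(m).
\end{equation}
Without the last term, this is a bounded perturbation of free transport. It
generates a strongly continuous semigroup $U(t)$ on $X$.

Let $X_0\subset X$ be the subspace on which $\int\sigma\dd x=0$ if $\alpha<1$, and
on which $\int m\dd x=0$ if $\alpha=1$. For $h(t)=U(t)h_{\rm in}$, Duhamel's
formula reads
\begin{equation}\label{duhamel}
  \hat h(t,k,v)=e^{-t(1+ik\cdot v)}\hat h_{\rm in}(k,v)
  +\int_0^te^{-(t-s)(1+ik\cdot v)}
  \big(\hat\sigma(s,k)f_\infty+\alpha\ell_{\hat m(s,k)}M\big)\dd s .
\end{equation}
Taking moments gives the Volterra equation
\begin{equation}\label{volterra}
  \hat m(\cdot,k)=F_k+K_k*\hat m(\cdot,k),\qquad
  |F_k(t)|\le Ce^{-t}\int(1+|v|^2)|\hat h_{\rm in}(k,v)|\dd v .
\end{equation}
Here $K_k(t)$ is the matrix that sends $m$ to the moments of
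$e^{-t(1+ik\cdot v)}(\sigma f_\infty+\alpha\ell_mM)$. It satisfies
$|K_k(t)|\le Ce^{-t-c|k|^2t^2}$, with $C,c>0$ independent of $k$. Let
$\tilde K_k(z):=\int_0^\infty e^{-zt}K_k(t)\dd t$.

\subsection{Absence of undamped modes}

\begin{lemma}\label{roots}
If $k\ne0$, $\re z\ge0$ and $m=\tilde K_k(z)m$ for a complex vector $m$, then
$m=0$.
\end{lemma}

\begin{proof}
Let $b(v):=(1+z+ik\cdot v)^{-1}$. Since $\re(1/b)\ge1$, we have
$|1-b|^2\le1-\re b$, and in particular $\re b<1$ a.e. The hypothesis says that
$m$ is the vector of moments of $b\,(\alpha(\sigma+\ell_m)M+\beta\sigma G)$. Put
$\nu^2:=|j|^2+\frac d2|\tau|^2$ with $\nu\ge0$, so that
$\int|\sigma+\ell_m|^2M=|\sigma|^2+\nu^2$. Integrating against
$\bar\sigma+\bar\ell_m$ gives
\begin{equation}\label{pair}
  |\sigma|^2+\nu^2=\alpha\int b\,|\sigma+\ell_m|^2M\dd v
  +\beta\int b\,\sigma(\bar\sigma+\bar\ell_m)G\dd v .
\end{equation}
If $\alpha=1$, taking real parts shows that $m=0$. Assume from now on that
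$\alpha<1$.

\smallskip\noindent\emph{The momentum conserving model.} Let
$D:=\int(1-\re b)G\dd v>0$. We take real parts in \eqref{pair}, bound the first
integral by $|\sigma|^2+\nu^2$, and use $\int\ell_mG=0$. This gives
\[
  D|\sigma|^2+\nu^2\le|\sigma|\int|1-b|\,|\ell_m|\,G\dd v
  \le\sqrt D\,|\sigma|\Big(\int|\ell_m|^2G\dd v\Big)^{1/2}.
\]
With $\delta$ as in Section~\ref{sec:mom}, we have
$\int|v|^4G=d(d+2)(1+\delta^2)$. Since $d\delta\le4$,
\[
  \int|\ell_m|^2G\dd v=|j|^2+\frac d2|\tau|^2\Big(1+\frac{d+2}2\delta^2\Big)
  \le(1+\delta)^2\nu^2 .
\]
Thus $D|\sigma|^2+\nu^2\le\frac{1+\delta}2(D|\sigma|^2+\nu^2)$. As $\delta<1$, we
conclude that $m=0$.

\smallskip\noindent\emph{The centered model.} With $y:=|k|^2t^2/2$,
\[
  \int\Big(1,\frac{|v|^2}d-1\Big)e^{-itk\cdot v}M_\theta\dd v
  =\Big(1,\ \theta-1-\frac2d\theta^2y\Big)e^{-\theta y}.
\]
Since $\frac12(|v|^2-d)M=\partial_\theta M_\theta|_{\theta=1}$, it follows that
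\[
  K_k(t)=e^{-t}\begin{pmatrix}
    \alpha e^{-y}+\beta\gamma_1(y)&-\alpha ye^{-y}\\[1mm]
    -\frac2d\alpha ye^{-y}-\beta\gamma_2(y)&\alpha q_d(y)e^{-y}
  \end{pmatrix},
\]
where $q_d(y):=1-\frac4dy+\frac2dy^2$ and
\[
  \gamma_1(y):=\sum_ip_ie^{-T_iy},\qquad
  \gamma_2(y):=\sum_ip_i\Big(1-T_i+\frac2dT_i^2y\Big)e^{-T_iy}.
\]
We have $\gamma_2\ge0$, because
\[
  \sum_ip_i(1-T_i)e^{-T_iy}=\sum_ip_i(1-T_i)(e^{-T_iy}-e^{-y})\ge0 .
\]
Write $\langle\phi\rangle:=\int_0^\infty e^{-t}\phi(y)\dd t$. Then
$\langle\gamma_1\rangle<1$. Moreover $\langle\gamma_1-\gamma_2\rangle$ is the
multiplier of the map $\rho\mapsto E_r$, which is positive by \eqref{res}. So
$\langle\gamma_2\rangle<1$. Set
\[
  a_1:=\langle1-e^{-y}\rangle,\qquad a_2:=\langle ye^{-y}\rangle,\qquad
  a_3:=\langle1-|q_d|e^{-y}\rangle .
\]
Then $0<a_2<a_1$. We claim that $a_1a_3\ge\frac2da_2^2$. By the Cauchy--Schwarz
inequality, it suffices to show that
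\[
  (e^y-1)(e^y-|q_d(y)|)\ge\frac2dy^2\qquad\text{for }y\ge0 .
\]
Since $q_d=1-\frac1d+\frac1dq_1$, we have $e^y-|q_d|\ge\frac1d(e^y-|q_1|)$, so we
may take $d=1$. Taylor's formula gives $e^y-1\ge y+\frac12y^2$ and
\[
  e^y-q_1\ge5y-\tfrac32y^2+\tfrac16y^3\ge0,\qquad
  e^y+q_1\ge2-3y+\tfrac52y^2>0 .
\]
Multiplying out, we get
\begin{align*}
  (e^y-1)(e^y-q_1)&\ge y^2\big(5+\tfrac1{12}y(y-3)(y-4)\big)\ge2y^2,\\
  (e^y-1)(e^y+q_1)&\ge2y^2+y\big(2-4y+y^2+\tfrac54y^3\big)\ge2y^2 .
\end{align*}
In the last line, the cubic has minimum $\frac2{25}$ on $[0,\infty)$, attained at
$y=\frac45$. This proves the claim.

Now take absolute values in $m=\tilde K_k(z)m$, using $|e^{-zt}|\le1$. The two
rows give
\[
  \big(\alpha a_1+\beta(1-\langle\gamma_1\rangle)\big)|\sigma|
  \le\alpha a_2|\tau|,\qquad
  (\beta+\alpha a_3)|\tau|\le\Big(\beta+\frac2d\alpha a_2\Big)|\sigma| .
\]
The first inequality implies $|\sigma|\le(a_2/a_1)|\tau|$. By the claim, the
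second then implies
$(\beta+\alpha a_3)|\tau|\le(\beta a_2/a_1+\alpha a_3)|\tau|$. Since $\beta>0$ and
$a_2<a_1$, we get $\tau=0$, and then $\sigma=0$.
\end{proof}

\subsection{Linear decay}
We use the Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS}. It states
that if $K$ is an integrable matrix kernel on $[0,\infty)$ and
$\det(I-\tilde K(z))\ne0$ for $\re z\ge0$, then there is an integrable kernel
$K^\sharp$ such that the solution of $m=F+K*m$ is $F+K^\sharp*F$.

\begin{lemma}\label{linear}
There are $C,\lambda>0$ such that
$\|U(t)h_{\rm in}\|_X\le Ce^{-\lambda t}\|h_{\rm in}\|_X$ for all
$h_{\rm in}\in X_0$ and $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{duhamel}, it suffices to find $\lambda\in(0,\frac12]$ and $C$,
independent of $k$, such that
\begin{equation}\label{mdecay}
  |\hat m(t,k)|\le Ce^{-\lambda t}\int(1+|v|^2)|\hat h_{\rm in}(k,v)|\dd v .
\end{equation}
For $k=0$ we have $\hat\sigma(t,0)=0$ and $\hat m(t,0)=e^{-\beta t}\hat m(0,0)$,
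which vanishes if $\alpha=1$. For large $|k|$ we have
$\int_0^\infty e^{t/2}|K_k(t)|\dd t\le\frac12$, so \eqref{mdecay} follows from
\eqref{volterra} with a uniform constant.

Finitely many $k$ remain. For each of them, $\tilde K_k$ is holomorphic on
$\re z>-1$ and tends to zero as $|z|\to\infty$ in $\re z\ge-\frac12$. By
Lemma~\ref{roots}, $\det(I-\tilde K_k)$ has no zero in $\re z\ge-\lambda$ if
$\lambda>0$ is small enough. The Paley--Wiener theorem, applied to
$e^{\lambda t}K_k(t)$, gives \eqref{mdecay}.
\end{proof}

\subsection{Nonlinear stability}

\begin{proof}[Proof of Theorem~\ref{stab}]
The map $m\mapsto\M_f$ extends to a bounded holomorphic map from a complex
neighborhood of $0$ into $L^1((1+|v|^2)\mathrm dv)$. By Cauchy's estimates,
$\cR(m)=\sum_{|n|\ge2}m^n\phi_n(v)$, where $n$ runs over multi-indices and
$\int(1+|v|^2)|\phi_n|\dd v\le C^{|n|}$. Absolutely convergent Fourier series form
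a Banach algebra, and the norm of $m$ in this algebra is at most $C\|h\|_X$.
Hence, for small $h,h'\in X$ with moments $m,m'$,
\[
  \|\cR(m)-\cR(m')\|_X\le C\big(\|h\|_X+\|h'\|_X\big)\|h-h'\|_X .
\]
Both $\M_f-M$ and $(\sigma+\ell_m)M$ have moments $m$, so $\cR(m)\in X_0$. By
hypothesis, $h_{\rm in}:=f_{\rm in}-f_\infty$ also belongs to $X_0$.

We write \eqref{pert} as
\[
  h(t)=U(t)h_{\rm in}+\alpha\int_0^tU(t-s)\cR(m(s))\dd s .
\]
Let $C_0$ and $\lambda$ be the constants of Lemma~\ref{linear}, and note that
$\int_0^te^{-\lambda(t-s)}e^{-2\lambda s}\dd s\le e^{-\lambda t}/\lambda$. For
small $\eps$, the right side is therefore a contraction of the ball of radius
$2C_0\|h_{\rm in}\|_X$ in the space of continuous paths with norm
$\sup_{t\ge0}e^{\lambda t}\|h(t)\|_X$. Its fixed point is a solution with the
stated decay. Uniqueness near $f_\infty$ follows from the Lipschitz bound on
$\cR$ and Gronwall's lemma. Finally, $\rho_f$ and $T_f$ stay uniformly close to
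$1$. The gain term in \eqref{bgk} is thus nonnegative, and integration along
characteristics gives $f\ge0$.
\end{proof}

\end{document}
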